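\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Aut}{\mathcal A}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Problem of Approximating Regular Sets of Trees up to Probability Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regular languages of infinite trees up to sets of coin-flipping measure zero. We give an algorithm which encloses any regular language between two \emph{weakly definable} languages of the same probability. The proof also shows that the probability of a language given by an alternating automaton with $n$ states has algebraic degree at most $2^{2^n-1}$. We then show through examples that these results are sharp: (1) game automata cannot replace weak automata, which answers a question of Michalewski and Mio, (2) no fixed number of priorities suffices for the weak automata, and (3) the bound on the degree is attained for every $n$.
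\end{abstract}

\section{Introduction}

A set of infinite binary trees over a finite alphabet $\Sigma$ is \emph{regular} if it is definable in Monadic Second Order logic (MSO) or, equivalently, recognized by an alternating parity tree automaton. It is \emph{weak} if it is definable with quantifiers over finite sets only or, equivalently, recognized by a weak alternating automaton. The second class is much smaller than the first. Weak languages are Borel, while regular languages need not be, and above the weak languages lies the strict hierarchy of parity indices \cite{Arnold}.

Let $\mu$ be the coin-flipping measure on trees. Michalewski and Mio \cite[Theorem~1]{MM} proved that $\mu(L)$ is computable and algebraic when $L$ is recognized by a \emph{game automaton}. Niwiński, Parys and Skrzypczak \cite{NPaS} extended this to all regular languages. The conclusion of \cite{MM} proposes a stronger, structural statement, with game automata as the candidate class.

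\medskip
\noindent\textbf{Approximation Problem:} can every regular language be effectively replaced by a language from a simpler class, changing it only on a set of probability $0$?
\medskip

\subsection{Main Results}

We solve the Approximation Problem with the class of weak languages. For a probability distribution $p$ on $\Sigma$, let $\mu_p$ be the measure under which the letters are independent with law $p$.

\begin{theorem}\label{thm:main}
Let $L$ be recognized by an alternating parity tree automaton with $n$ states.
\begin{enumerate}
\item One can compute weak languages $W^-$ and $W^+$ such that
\[ W^-\subseteq L\subseteq W^+\qquad\text{and}\qquad \mu_p(W^+\setminus W^-)=0\ \text{ for every } p. \]
\item The probability $\mu(L)$ is computable and is an algebraic number of degree at most $2^{2^n-1}$.
\end{enumerate}
\end{theorem}

Thus, on a random tree, MSO has the same expressive power as weak MSO. Computability and algebraicity in part 2 are the theorem of \cite{NPaS}, of which we obtain an independent proof. The new statements are part 1 and the bound on the degree. Part 1 extends to trees generated by branching processes (Theorem~\ref{thm:branching}).

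Three propositions, proved in Section~\ref{sec:examples}, delimit Theorem~\ref{thm:main}. The first answers the question of \cite{MM} in its original form.

\begin{proposition}\label{prop:game}
There is a clopen language which is not equal, up to probability $0$, to any language recognized by a game automaton.
\end{proposition}

Every measurable set is a $G_\delta$ set up to probability $0$, so one might expect the collapse to continue down to a fixed level of the weak hierarchy. It does not.

\begin{proposition}\label{prop:strict}
Over a fixed alphabet, for every $k$ there is a weak language which is not equal, up to probability $0$, to any Boolean combination of languages recognized by weak automata with $k$ priorities.
\end{proposition}

\begin{proposition}\label{prop:degree}
For every $n\geq1$ there is a weak automaton with $n$ states whose language has a probability of degree exactly $2^{2^n-1}$. Moreover, every algebraic number in $[0,1]$ is the probability of a weak language.
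\end{proposition}

\subsection{The Algorithm}

The winning positions of a parity automaton are given by nested fixed-point iterations, which in general are transfinite. Algorithm~1 in Section~\ref{sec:translation} stops each of these iterations after $N$ rounds. In every round it closes the current approximation under the transitions of the automaton. This closure is a single fixed point without nesting, so everything the algorithm produces is weakly definable.

It remains to choose $N$. Because of the closure, each approximation obeys a bottom-up recursion, and its law solves a system of quadratic equations which does not depend on the round. Such a system can have a continuum of solutions. Our main technical result, Theorem~\ref{thm:rigid}, says that a weakly definable object always gives a solution that is \emph{isolated} among the complex solutions on its support. B\'ezout's theorem bounds the number of isolated solutions, and therefore the number of rounds in which anything can change with positive probability. It also gives the bound on the degree.

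\subsection{Related Work}

The probability of a tree language was computed for deterministic automata by Chen, Dr\"ager and Kiefer \cite{CDK}, for game automata in \cite{MM}, for safety automata by Przybyłko and Skrzypczak \cite{PS}, for weak automata by Niwiński, Przybyłko and Skrzypczak \cite{NPrS}, and in general in \cite{NPaS}. The last paper evaluates nested fixed points on probability distributions and describes the result in the theory of the reals. It does not replace the language by a simpler one. From \cite{PS,NPrS,NPaS} we take the use of distributions on sets of states and of their stochastic order. Measurability of regular languages was proved in \cite{GMMS}. We do not assume it, and for our measures it follows from Theorem~\ref{thm:main}.

On infinite words, Kupferman and Vardi \cite{KV} obtain weak automata by bounding ranks. Gutierrez, Klaedtke and Lange \cite{GKL} extend this to graphs of restricted connectivity. Algorithm~1 follows the same plan, with a recursion on priorities as in Zielonka's algorithm \cite{Zielonka}. Their bounds come from the width of the structure, which is not available here.

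Stationary recursions on random trees are surveyed by Aldous and Bandyopadhyay \cite{AB}. The matrix on pairs of values used in Section~\ref{sec:rigid} appears in the work of Warren \cite{Warren} and, as the pivot tree, in that of Johnson, Podder and Skerman \cite{JPS}. These authors ask which solutions of the distributional equation come from \emph{measurable} properties of the tree, whereas we restrict those coming from \emph{regular} properties. Our passage through minimal steps between congruences is inspired by \cite{HM}, although no result of that theory is needed.

\section{Background in Measure, Automata and Algebra}

\subsection{Trees and measure}

The set of vertices is $V=\{0,1\}^*$ and the space of trees is $\T_\Sigma=\Sigma^V$. We write $t.v$ for the subtree of $t$ at $v$, and $a(s,t)$ for the tree with root letter $a$ and immediate subtrees $s,t$. The measure $\mu_p$ is the completed product measure, and $\mu$ is the case of uniform $p$. Any rational $p$ can be simulated by the uniform measure on an alphabet with repeated letters.

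\subsection{Alternating Parity Automata and Weak Automata}

An automaton $\Aut=\langle\Sigma,Q,q_0,\delta,\pi\rangle$ has priorities $\pi:Q\to\{1,\dots,d\}$. Each transition $\delta(q,a)$ is a positive Boolean formula over $\{0,1\}\times Q$, with the constants true and false allowed. Acceptance is defined by the usual game, in which $\exists$ wins an infinite play if the largest priority seen infinitely often is even. In a \emph{game automaton} every transition is $(0,q)\wedge(1,q')$ or $(0,q)\vee(1,q')$. In a \emph{weak automaton} priorities never increase along transitions. Weak automata and weak MSO are effectively equivalent \cite{MSS}.

For $S,S'\subseteq Q$, let $\delta_a(S,S')$ be the set of states $q$ such that $\delta(q,a)$ holds when the true atoms are those of $(\{0\}\times S)\cup(\{1\}\times S')$. Fix a tree $t$. A \emph{marking} is a set $\sigma\subseteq V\times Q$, also viewed as a map $V\to\Pow(Q)$. Put
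\[ F(\sigma)(v)=\delta_{t(v)}\big(\sigma(v0),\sigma(v1)\big). \]
The map $F$ is monotone and commutes with increasing unions and decreasing intersections. Subscripts such as $j$, $\leq j$ and $>j$ restrict a marking, or the set $Q$, to the indicated priorities.

For $y\subseteq V\times Q_{>j}$ define $\Win_j(y)\subseteq V\times Q_{\leq j}$ by $\Win_0(y)=\emptyset$ and
\[ \Win_j(y)=x^*\cup\Win_{j-1}(y\cup x^*), \]
where $x^*\subseteq V\times Q_j$ is the least (for odd $j$) or greatest (for even $j$) fixed point of
\begin{equation}\label{eq:win}
x\longmapsto F\big(y\cup x\cup\Win_{j-1}(y\cup x)\big)_j .
\end{equation}
By induction, $\Win_j$ is monotone and $\Win_j(y)=F(y\cup\Win_j(y))_{\leq j}$. The fixed-point characterization of parity games \cite[Chapter~4]{AN} says that $(v,q)\in\Win_d(\emptyset)$ if and only if $t.v$ is accepted from $q$.

\subsection{Three classical facts}

\begin{description}
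\item[Perron--Frobenius \cite{BP}.] A nonnegative square matrix has a nonzero nonnegative left eigenvector for its spectral radius, which is positive if the matrix is irreducible. A linear map of a finite-dimensional space that preserves a closed pointed convex cone with nonempty interior has an eigenvector in the cone for its spectral radius.
\item[Krull \cite{Hartshorne}.] In an irreducible complex affine variety of dimension greater than $k$, the common zero set of $k$ polynomials has no isolated point.
\item[B\'ezout \cite{Fulton}.] A system of $k$ equations of degree at most $2$ has at most $2^k$ isolated solutions in $\C^k$.
\end{description}

\section{Introduction to rigid labellings}\label{sec:rigid}

In this section $p$ is fixed and letters of probability $0$ are discarded. An \emph{algebra} is a finite set $A$ with a binary operation $a(\cdot,\cdot)$ for each $a\in\Sigma$. Writing $e_x$ for the unit vectors, define $D:\C^A\to\C^A$ by
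\[ Dm=\sum_{a\in\Sigma}\sum_{x,y\in A}p(a)\,m(x)\,m(y)\,e_{a(x,y)} . \]
This map commutes with taking images under homomorphisms. A \emph{law} is a probability vector $m$, and it is \emph{stationary} if $Dm=m$. The support of a stationary law is a subalgebra. We write $\ip{m}{g}=\sum_x m(x)g(x)$.

A \emph{labelling} is a measurable map $X$ from $\T_\Sigma$ to a finite set. A labelling into an algebra is \emph{compatible} if $X(a(s,t))=a(X(s),X(t))$ for all $a,s,t$. Its law is then stationary. We say that $X$ \emph{determines} $X'$ if $X'=g\circ X$ almost everywhere for some $g$.

\begin{definition}[Rigidity]
A stationary law with support $A$ is \emph{rigid} if it is an isolated solution of $Dm=m$ in $\C^A$. A compatible labelling is rigid if its law is.
\end{definition}

For example, let two equiprobable letters act on $\{0,1\}$ as $\min$ and $\max$. Every law is stationary, and only the two point masses are rigid.

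\begin{lemma}\label{lem:count}
An algebra $B$ has fewer than $3^{|B|}$ rigid laws. If $p$ is rational and $\nu$ is rigid with support $A$, then every sum of coordinates of $\nu$ is algebraic of degree at most $2^{|A|-1}$.
\end{lemma}
\begin{proof}
On the hyperplane $\sum_x m(x)=1$ of $\C^A$, the system $Dm=m$ reduces to $|A|-1$ equations in $|A|-1$ unknowns. It has at most $2^{|A|-1}$ isolated solutions. Summing over $A\subseteq B$ gives the first claim. For rational $p$, the automorphisms of $\C$ permute these solutions, which gives the second.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $X$ and $X'$ be compatible labellings. If $X$ is rigid and determines $X'$, then $X'$ is rigid.
\end{lemma}
\begin{proof}
Let $A$ and $A'$ be the supports, and $X'=g\circ X$ almost everywhere. For all $a\in\Sigma$ and $x,y\in A$, the trees $a(s,t)$ with $X(s)=x$ and $X(t)=y$ have positive probability. Hence $g$ is a homomorphism from $A$ onto $A'$. Choose linear coordinates $\C^A=\C^{A'}\times\C^k$ in which the first projection is the image under $g$. The system for $A$ consists of the system for $A'$ and $k$ further equations. If the law of $X'$ lay on an irreducible variety $Y$ of solutions with $\dim Y\geq1$, Krull's theorem applied to $Y\times\C^k$ would show that the law of $X$ is not isolated.
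\end{proof}

\subsection{Towers}

Let $E:\T_\Sigma\to B$ be compatible and let $R$ be a finite lattice. For $a\in\Sigma$ let $f_a:B^2\times R^2\to R$ be monotone in its last two arguments. Put $X^0=\bot$ and
\[ X^{i+1}(a(s,t))=f_a\big(E(s),E(t),X^i(s),X^i(t)\big),\qquad X=\sup_i X^i . \]
On each tree $t$, the map $v\mapsto X(t.v)$ is the least solution of this recursion. The pair $(E,X)$ is a compatible labelling into the algebra $C=B\times R$ with operations
\[ a\big((b,r),(b',r')\big)=\big(a(b,b'),f_a(b,b',r,r')\big). \]
We call it an \emph{extension} of $E$. Greatest solutions are included, by reversing the order of $R$.

\begin{definition}[Tower]
The tower of height $0$ is the root letter, with operations $a(x,y)=a$. A tower of height $k+1$ is an extension of a tower of height $k$. A labelling is \emph{weak} if it is a function of a tower.
\end{definition}

Towers are Borel, and their definition does not involve $p$. Finitely many towers can be merged, level by level, into one of the largest height. The fibres of a weak labelling are effectively weak languages. Indeed, $X(t)\geq r$ holds if and only if there is a map $\rho:V\to R$, equal to $\bot$ outside a finite set, with root value at least $r$ and with
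\[ \rho(v)\leq f_{t(v)}\big(E(t.v0),E(t.v1),\rho(v0),\rho(v1)\big)\quad\text{for all }v. \]
This is a weak MSO condition on top of $E$. Conversely, for a weak automaton with $k$ priorities, the set of states accepting a tree is a function of a tower of height $k$, with one extension for each priority.

\begin{theorem}\label{thm:rigid}
Every tower is rigid. Hence every compatible weak labelling is rigid.
\end{theorem}

The proof occupies the rest of the section. For height $0$ the equation is $m=(\sum_x m(x))^2p$, whose only solutions are $0$ and $p$. So we have to treat one extension.

\subsection{The law of an extension}\label{sub:law}

Fix an extension $Y=(E,X)$. Let $\beta$ be the law of $E$, let $\nu$ be the law of $Y$, and let $A\subseteq C$ be the support of $\nu$. A \emph{fibre} is a set $\{b\}\times R$. Order $C$ by $(b,r)\leq(b',r')$ if $b=b'$ and $r\leq r'$. The operations are monotone for this order.

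For laws on $C$, write $m\preceq m'$ if $\ip{m}{g}\leq\ip{m'}{g}$ for all monotone $g:C\to\R$. Monotone functions span $\R^C$, so this is a partial order. Replacing $m$ by $m'$ in one argument at a time shows that $D$ preserves it. Let $m_\bot$ be the law of $(E,\bot)$. Then $D^im_\bot$ is the law of $(E,X^i)$. Therefore, for every law $m$ with $B$-marginal $\beta$,
\begin{equation}\label{eq:least}
D^im_\bot\preceq D^im\quad\text{for all }i,\qquad\text{and}\qquad D^im_\bot\longrightarrow\nu .
\end{equation}
In particular, for such a law, $Dm\preceq m$ implies $\nu\preceq m$.

A \emph{context} $c$ is given by a letter $a$, an element $z\in A$ and a side. It acts as $x\mapsto a(x,z)$ or $x\mapsto a(z,x)$, and has weight $w(c)=p(a)\nu(z)>0$. The weight of a sequence of contexts is the product of their weights. Let $s_k(x,y)$ be the total weight of the sequences of $k$ contexts whose composition takes different values at $x$ and $y$.

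\begin{lemma}\label{lem:growth}
If $x,y\in A$ lie in the same fibre, then $\limsup_k s_k(x,y)^{1/k}\leq1$.
\end{lemma}
\begin{proof}
Let $\Pi=\{(x,x'): x\in A,\ x'\in C,\ x'<x\}$. A context maps a pair of $\Pi$ into $\Pi$ or to the diagonal. For $\xi,\eta\in\Pi$, let $M(\xi,\eta)$ be the total weight of the contexts mapping $\xi$ to $\eta$. If $z$ is the least element of the fibre of $x$ and $y$, then $s_k(x,y)\leq s_k(x,z)+s_k(y,z)$. Each term on the right is zero or a row sum of $M^k$. So it suffices to show that the spectral radius $\lambda$ of $M$ is at most $1$.

Suppose that $\lambda>1$ and take $u\geq0$, $u\neq0$, with $uM=\lambda u$. The set $\Pi\cup\{(x,x):x\in A\}$ is an algebra under the coordinatewise operations. For small $\varepsilon>0$ consider on it the law
\[ \kappa=\sum_{x\in A}\nu(x)e_{(x,x)}+\varepsilon\sum_{(x,x')\in\Pi}u(x,x')\big(e_{(x,x')}-e_{(x,x)}\big). \]
Its first marginal is $\nu$. Its second marginal $m$ has $B$-marginal $\beta$. The marginals of $D\kappa$ are $\nu$ and $Dm$. Counting only the cases in which exactly one of the two arguments is diagonal gives
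\[ (D\kappa)(\eta)\geq(1-O(\varepsilon))\,\varepsilon\lambda u(\eta)\geq\kappa(\eta)\qquad(\eta\in\Pi) \]
for small $\varepsilon$. Hence, for monotone $g$,
\[ \ip{\nu-Dm}{g}=\sum_{(x,x')\in\Pi}(D\kappa)(x,x')\big(g(x)-g(x')\big)\geq\ip{\nu-m}{g}. \]
Thus $Dm\preceq m$, and so $\nu\preceq m$. But $\ip{\nu-m}{g}>0$ for strictly monotone $g$, a contradiction.
\end{proof}

Let $\theta_B$ be the congruence of $A$ which relates elements of the same fibre. For a congruence $\theta\subseteq\theta_B$, call $g:A\to\R$ \emph{$\theta$-monotone} if it is monotone on each $\theta$-class.

\begin{lemma}\label{lem:extremal}
Let $\theta\subseteq\theta_B$ be a congruence, and let $m$ be a stationary law on $A$ with the same image in $A/\theta$ as $\nu$. Then $\ip{\nu}{g}\leq\ip{m}{g}$ for every $\theta$-monotone $g$.
\end{lemma}
\begin{proof}
Draw the letters above depth $k$ independently with law $p$. Independently draw values with law $m$ at depth $k$, and evaluate them upwards. Since $m$ is stationary, these distributions are consistent in $k$. Kolmogorov's theorem gives a random pair $(t,\widehat Y)$, where $t$ has law $\mu_p$ and $\widehat Y:V\to A$ obeys the recursion of the algebra. This is the recursive tree process of \cite{AB}.

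After reduction modulo $\theta$, the pair $(t,\widehat Y)$ has the same finite-dimensional distributions as $(t,\,v\mapsto Y(t.v))$. The second pair lies on the graph of a Borel function of $t$, hence so does the first. Thus, almost surely, $\widehat Y(v)$ and $Y(t.v)$ are $\theta$-related for all $v$. In particular the first component of $\widehat Y(v)$ is $E(t.v)$. The second component of $\widehat Y$ then solves the recursion of which $X$ is the least solution. So at the root $Y(t)\leq\widehat Y$, within one $\theta$-class. Apply $g$ and take expectations.
\end{proof}

\subsection{How to isolate the law of an extension}

For $h:A\to\R$ put $Jh=\sum_c w(c)\,h\circ c$ and $\Delta h(x,y)=h(y)-h(x)$, so that
\begin{equation}\label{eq:J}
\Delta(Jh)(x,y)=\sum_c w(c)\,\Delta h(cx,cy).
\end{equation}
For congruences $\theta'\subseteq\theta$, let $U(\theta',\theta)$ be the space of functions constant on $\theta'$-classes, modulo those constant on $\theta$-classes. The operator $J$ acts on this space. An element $h$ of it is described by the values of $\Delta h$ on $\theta$-related pairs, so it makes sense to call $h$ $\theta$-monotone.

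A set of pairs is \emph{closed} if every context maps it into its union with the diagonal. The equivalence relation generated by a closed set is a congruence, because the contexts include both sides of every operation with every $z\in A$.

\begin{lemma}\label{lem:step}
Let $\theta\subseteq\theta_B$ be a congruence other than equality. There is a congruence $\theta'\subsetneq\theta$ such that, for $U=U(\theta',\theta)$,
\begin{enumerate}
\item[(i)] the $\theta$-monotone elements span $U$, and
\item[(ii)] the fixed vectors of $J$ in $U$ form a space of dimension at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O=\{(x,y)\in\theta:x<y\}$. This set is closed.

\emph{Case 1: $O$ generates an equivalence relation smaller than $\theta$.} Choose a maximal congruence $\theta'\subsetneq\theta$ containing $O$. Every element of $U$ has $\Delta h=0$ on $O$, which gives (i).

Consider the ordered pairs of distinct $\theta'$-classes lying in a common $\theta$-class. Draw an edge from one pair to another if some context maps the first to the second. Let $\Gamma$ be a strongly connected component that no edge leaves, and let $M_\Gamma$ be its matrix of weights. The set $\Gamma$ is closed in $A/\theta'$. By maximality of $\theta'$, it generates $\theta$ together with $\theta'$. By Lemma~\ref{lem:growth}, $M_\Gamma$ has spectral radius at most $1$.

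Let $Jh=h$ in $U$, and let $f$ be the restriction of $|\Delta h|$ to $\Gamma$. By \eqref{eq:J}, $f\leq M_\Gamma f$. Multiplying by a positive left Perron vector shows that $f=M_\Gamma f$. By strong connectivity, $f$ is either positive everywhere or zero. In the latter case $h=0$ in $U$. So evaluation of $\Delta h$ at one pair of $\Gamma$ is injective on the fixed vectors, which gives (ii).

\emph{Case 2: $O$ generates $\theta$.} For a $\theta$-monotone $g$, let $O(g)$ be the set of pairs of $O$ on which $\Delta g=0$. Call $g$ \emph{admissible} if $O(g)$ is closed and different from $O$. Strictly monotone functions are admissible. Choose an admissible $g$ with $O(g)$ maximal, and let $\theta'$ be the congruence generated by $O(g)$. The function $g$ is constant on $\theta'$-classes, so $\theta'\neq\theta$. For any $h\in U$, the element $h+\lambda g$ is $\theta$-monotone when $\lambda$ is large. This gives (i).

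The $\theta$-monotone elements of $U$ form a closed convex cone $\mathcal K$, preserved by $J$. It has nonempty interior by (i), and it is pointed because $O$ generates $\theta$. Let $g'\in\mathcal K$ be a nonzero eigenvector of $J$. If $\Delta g'$ vanishes at a pair of $O$, then so do all the nonnegative terms of \eqref{eq:J} at that pair. Hence $g'$ is admissible. Since $O(g')\supseteq O(g)$, maximality gives
\begin{equation}\label{eq:positive}
\Delta g'>0\quad\text{on }O\setminus O(g).
\end{equation}

We have $|\Delta(J^kh)(x,y)|\leq2\max|h|\cdot s_k(x,y)$. So, by Lemma~\ref{lem:growth}, $J$ has spectral radius at most $1$ on $U$. If there is no nonzero fixed vector, (ii) holds. Otherwise the radius is $1$, and by Perron--Frobenius there is a nonzero fixed vector $g_0\in\mathcal K$. Let $h$ be any nonzero fixed vector. After a change of sign, $\Delta h$ is negative at some pair of $O\setminus O(g)$. Let $\lambda>0$ be the largest number with $g_0+\lambda h\in\mathcal K$. Then $\Delta(g_0+\lambda h)$ vanishes at some pair of $O\setminus O(g)$. By \eqref{eq:positive}, the fixed vector $g_0+\lambda h$ must be zero. This gives (ii).
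\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By induction on the height, assume that $E$ is rigid. This means that the image of $\nu$ in $A/\theta_B$ is rigid. Choose a minimal congruence $\theta\subseteq\theta_B$ such that the image of $\nu$ in $A/\theta$ is rigid. We must show that $\theta$ is equality. Suppose it is not, and take $\theta'$ from Lemma~\ref{lem:step}. The image $\nu'$ of $\nu$ in $Z=A/\theta'$ has full support and is not rigid.

Let $K\subseteq\R^Z$ consist of the vectors with sum zero on each $\theta$-class. It is the dual space of $U(\theta',\theta)$. The real polynomial map
\[ \Phi(v)=D(\nu'+v)-(\nu'+v) \]
sends $K\otimes\C$ to itself, because the image of $\nu'$ modulo $\theta$ is stationary. All solutions of $Dm=m$ near $\nu'$ have the same image modulo $\theta$, by the choice of $\theta$. Hence $0$ is a non-isolated zero of $\Phi$ in $K\otimes\C$. The derivative of $\Phi$ at $0$ is the transpose of $J-\mathrm{Id}$. It is singular by the inverse function theorem, so by (ii) it has corank exactly $1$.

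We now perform a Lyapunov--Schmidt reduction. Choose real linear coordinates $(s,u)$ in the source and $(\Phi_1,\Phi_2)$ in the target, with $s$ and $\Phi_1$ scalar and $\partial_u\Phi_2(0)$ invertible. By the holomorphic implicit function theorem, the zeros of $\Phi_2$ near $0$ form a curve $v(s)=(s,u(s))$, which is real for real $s$. The holomorphic function $\Phi_1(v(s))$ has zeros accumulating at $0$, so it vanishes identically. Therefore $\nu'+v(s)$ is a stationary law on $Z$ for all small real $s$, \emph{of either sign}.

Since $v'(0)\neq0$, by (i) there is a $\theta$-monotone $g$, constant on $\theta'$-classes, with $\ip{v'(0)}{g}\neq0$. Choose a small real $s$ with $\ip{v(s)}{g}<0$. The laws on $A$ with image $\nu'+v(s)$ form a nonempty compact convex set, which $D$ preserves. Brouwer's theorem gives a stationary law $m$ in this set. It has the same image as $\nu$ modulo $\theta$, and $\ip{m}{g}<\ip{\nu}{g}$. This contradicts Lemma~\ref{lem:extremal}.

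So all towers are rigid. The second statement follows from Lemma~\ref{lem:quotient}.
\end{proof}

\section{From Parity Automata to Weak Automata}\label{sec:translation}

Fix an automaton $\Aut$ with $n$ states and priorities in $\{1,\dots,d\}$, and put $N=3^{2^{nd}}$. On each tree $t$, the following recursion defines an approximation $\App_j(y)$ of $\Win_j(y)$.

\medskip
\noindent\begin{minipage}{\textwidth}
\hrule\smallskip
\textbf{Algorithm 1:} the marking $\App_j(y)$, for $y\subseteq V\times Q_{>j}$.
\smallskip\hrule
\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\>\textbf{if} $j=0$ \textbf{return} $\emptyset$\\
\>let $G$ be the map $\sigma\mapsto F(y\cup\sigma)_{\leq j}$\\
\>\textbf{if} $j$ is odd: $\ \sigma^0\gets\bigcup_iG^i(\emptyset)$; \textbf{for} $k=0,\dots,N-1$:\\
\>\>$\rho^k\gets\sigma^k\cup\App_{j-1}(y\cup\sigma^k_j)$; \quad $\sigma^{k+1}\gets\bigcup_iG^i(\rho^k)$\\
\>\textbf{if} $j$ is even: $\ \sigma^0\gets\bigcap_iG^i(V\times Q_{\leq j})$; \textbf{for} $k=0,\dots,N-1$:\\
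\>\>$\rho^k\gets\sigma^k\cap\big((V\times Q_j)\cup\App_{j-1}(y\cup\sigma^k_j)\big)$; \quad $\sigma^{k+1}\gets\bigcap_iG^i(\rho^k)$\\
\>\textbf{return} $\sigma^N$
\end{tabbing}
\hrule
\end{minipage}
\medskip

The evaluation of $\App_d(\emptyset)$ makes a finite tree of calls, whose shape does not depend on $t$. A call with $j\geq1$ is \emph{stable} on $t$ if $\sigma^{N-1}=\sigma^N$. In the proofs below we treat odd $j$. The even case follows by complementing all markings and dualizing $F$.

\begin{lemma}\label{lem:correct}
In every call, the markings $\sigma^k$ form a monotone sequence of fixed points of $G$. If all calls are stable on $t$, then $\App_d(\emptyset)=\Win_d(\emptyset)$ on $t$.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $j$ and then on $k$. The marking $\sigma^0$ is the least fixed point of $G$. Let $\sigma^k$ be a fixed point and $\alpha=\App_{j-1}(y\cup\sigma^k_j)$. Then $\sigma^k=G(\sigma^k)\subseteq G(\rho^k)$ and $\alpha=F(y\cup\sigma^k_j\cup\alpha)_{<j}\subseteq G(\rho^k)$. So $\rho^k\subseteq G(\rho^k)$, and $\sigma^{k+1}$ is the least fixed point of $G$ containing $\rho^k$.

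For the second claim, consider a stable call whose subcalls return the correct values of $\Win_{j-1}$. The marking $\Win_j(y)$ is a fixed point of $G$, so it contains $\sigma^0$. If it contains $\sigma^k$, then $\sigma^k_j\subseteq x^*$. It then contains $\rho^k$, and hence $\sigma^{k+1}$. Thus $\sigma^N\subseteq\Win_j(y)$.

Conversely, $\sigma=\sigma^{N-1}=\sigma^N$ is a fixed point of $G$ containing $\Win_{j-1}(y\cup\sigma_j)$. So the map \eqref{eq:win} sends $\sigma_j$ to a subset of $\sigma_j$. It follows that $x^*\subseteq\sigma_j$, and then $\Win_j(y)\subseteq\sigma$.
\end{proof}

\begin{lemma}\label{lem:stable}
In every call, each $\sigma^k$ is given by $\sigma^k(v)=X_k(t.v)$ for a weak labelling $X_k$. For every $p$, all calls are stable on $\mu_p$-almost every tree.
\end{lemma}
\begin{proof}
Go through the markings $\sigma^k$ of all calls in the order in which they are computed. Each is the least solution of $\sigma=\rho\cup G(\sigma)$, where $\rho$ is $\emptyset$ or $\rho^{k-1}$. Here $\rho$ and $y$ are given by functions of the tower built so far. The value of that tower at $v$ is a function of $t(v)$ and of its values at $v0$ and $v1$. So the new marking defines an extension with the lattice $\Pow(Q_{\leq j})$. This proves the first claim.

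Fix a call at level $j$. Let $E$ be the tuple of labellings which give the current iterates of the enclosing calls, at levels $d,\dots,j+1$. The argument $y$ is the union, over $i>j$, of the priority-$i$ part of the iterate at level $i$. The same description applies to the arguments of the enclosing calls. By Lemma~\ref{lem:correct}, every iterate is a fixed point of its own map $G$. Hence $(E,X_k)$ is a compatible labelling into an algebra on
\[ \Pow(Q_{\leq d})\times\dots\times\Pow(Q_{\leq j}), \]
\emph{the same algebra for every $k$}. This algebra has at most $2^{nd}$ elements.

By Theorem~\ref{thm:rigid}, each $(E,X_k)$ is rigid. By Lemma~\ref{lem:count}, there are $k<k'\leq N-1$ such that $(E,X_k)$ and $(E,X_{k'})$ have the same law. Since $X_k\subseteq X_{k+1}\subseteq X_{k'}$, comparing expected cardinalities gives $X_k=X_{k+1}$ almost everywhere. There are countably many vertices, so $\sigma^k=\sigma^{k+1}$ on almost every tree. On such a tree every later round repeats the same computation, and the call is stable. There are only finitely many calls.
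\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the weak labelling which gives $\App_d(\emptyset)$, and let $W=\{t:q_0\in X(t)\}$. Let $S$ be the set of trees on which all calls are stable. It is defined by finitely many conditions of the form $\forall v.\ X_{N-1}(t.v)=X_N(t.v)$. So $W$ and $S$ are effectively weak, and they do not depend on $p$. By Lemma~\ref{lem:correct}, $L\cap S=W\cap S$. By Lemma~\ref{lem:stable}, $\mu_p(S)=1$ for all $p$. Part 1 follows with
\[ W^-=W\cap S,\qquad W^+=W\cup(\T_\Sigma\setminus S). \]

The labelling $X$ is weak and compatible with the algebra $\Pow(Q)$ with operations $\delta_a$, so it is rigid. The number $\mu(L)=\mu(W)$ is a sum of coordinates of its law. Lemma~\ref{lem:count} gives the bound $2^{2^n-1}$ on the degree.

Finally, by \eqref{eq:least}, the law of an extension is the $\preceq$-least stationary law with the given marginal $\beta$. The order $\preceq$ can be tested on the finitely many indicator functions of upward closed sets. By induction on the height, we can therefore write a first-order formula over the real field which defines the law of any given tower. Tarski's procedure \cite{Tarski} then computes $\mu(W)$.
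\end{proof}

Theorem~\ref{thm:main} in turn extends rigidity from weak to regular labellings.

\begin{corollary}
Every compatible labelling whose fibres are regular languages is rigid, for every $p$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, some tower determines the labelling. Apply Theorem~\ref{thm:rigid} and Lemma~\ref{lem:quotient}.
\end{proof}

\subsection{Branching processes}

A \emph{branching process} has a finite set $I$ of types and, for each type, a distribution on rules $(a,i_0,i_1)\in\Sigma\times I^2$. Starting from a type at the root, every vertex independently draws a rule for its type. The rule gives its letter and the types of its children.

\begin{theorem}\label{thm:branching}
Given a regular language $L$ and a number $\ell$, one can compute weak languages $W^-\subseteq L\subseteq W^+$ such that $W^+\setminus W^-$ has probability $0$ under every branching process with at most $\ell$ types.
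\end{theorem}
\begin{proof}
Use the same construction with $N=3^{2^{nd\ell}}$. Only the stability claim of Lemma~\ref{lem:stable} needs a new proof. Give the alphabet $\Sigma'=(\Sigma\times I^2)^I$ the product of the distributions on rules. A $\Sigma'$-tree $t'$ and a type $i$ generate a $\Sigma$-tree $T_i(t')$, which has the law of the process started at $i$.

For a labelling $X$ into $A$, put $X^I(t')=(X(T_i(t')))_{i\in I}$. If $X$ is compatible, then $X^I$ is compatible with an algebra on $A^I$ which depends only on the algebra $A$. This operation turns an extension with lattice $R$ into an extension with lattice $R^I$, so it preserves weak labellings. Apply the counting argument of Lemma~\ref{lem:stable} to $(E,X_k)^I$. It gives $k<N-1$ with $X_k^I=X_{k+1}^I$ almost everywhere. Every subtree of $T_i(t')$ has the form $T_{i'}(t'.v)$, so the call is almost surely stable on $T_i(t')$.
\end{proof}

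The dependence on $\ell$ cannot be removed unless $L$ is weak. A nonempty regular language $W^+\setminus W^-$ contains a regular tree \cite{Rabin}, and some process generates that tree with probability $1$.

\section{Examples}\label{sec:examples}

In this section the measure is the uniform one.

\subsection{Game automata are not enough}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Let $L=\{t:t(0)=t(1)\}$ over a two-letter alphabet. Fix a root letter and view a tree as the pair of its immediate subtrees. The first transition of a game automaton shows that its language, or the complement, is then a rectangle $K\times K'$. Every section of a rectangle is empty or equal to $K'$. The sections of $L$, and those of its complement, are two disjoint sets of probability $\frac12$, each occurring for half of the left subtrees. By Fubini's theorem, neither $L$ nor its complement is a rectangle up to probability $0$.
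\end{proof}

\subsection{The weak hierarchy is strict up to probability $0$}

Take an alphabet of $24$ letters: $18$ \emph{majority} letters, $5$ \emph{negation} letters and one \emph{zero} letter. Let $X_0(t)\in\{0,1\}$ indicate whether the root letter lies in a fixed set of $8$ letters. For $j\geq1$, let $X_j:\T_\Sigma\to\{0,1\}$ be the least solution of
\[ X_j(t)=\begin{cases}
\mathrm{Maj}\big(X_j(t.00),X_j(t.01),X_j(t.10)\big)&\text{if the root has a majority letter,}\\
1-X_{j-1}(t.00)&\text{if it has a negation letter,}\\
0&\text{otherwise.}
\end{cases} \]
The equality $X_j(t)=1$ is witnessed by a finite derivation from values of $X_{j-1}$, so it defines a weak language. If $X_{j-1}$ has mean $u'$, then the mean of $X_j$ is the least fixed point in $[0,1]$ of $\varphi(\cdot,u')$, where
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi(u,u')&=\tfrac34(3u^2-2u^3)+\tfrac5{24}(1-u')\\
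&=u+\tfrac32\big(u-\tfrac13\big)^2\big(\tfrac56-u\big)+\tfrac5{24}\big(\tfrac13-u'\big).
\end{aligned}
\end{equation}
So every $X_j$ has mean $\frac13$. This fixed point attracts from below and repels from above, and it disappears if $u'$ is lowered.

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
A Boolean combination as in the statement is a function of a tower of height $k$. We show by induction that no tower of height $k$ determines $X_{k+1}$. For $k=0$, note that $X_1$ has conditional mean $\frac7{27}$ given a majority letter at the root.

If a compatible labelling $Y$ determines $X_{j+1}$, then it determines $X_j$. Indeed, for a negation letter $a$ and any letter $b$ we have $X_j(t)=1-X_{j+1}(a(b(t,s),s'))$. By Fubini's theorem we can fix $s,s'$ so that the right-hand side is almost everywhere a function of $Y(t)$.

Suppose that a tower $Y=(E,X)$ of height $k\geq1$ determines $X_{k+1}$. We use the notation of Section~\ref{sub:law}. Let $j$ be the least index such that $E$ does not determine $X_j$. By induction $1\leq j\leq k$. For $i\leq j+1$, write $X_i=\xi_i(Y)$ almost everywhere, with $\xi_i:A\to\{0,1\}$. The function $\xi_{j-1}$ is constant on fibres and $\xi_j$ is not. All elements of $A$ have positive probability, so the recursions for $X_j$ and $X_{j+1}$ hold identically for the $\xi_i$ on $A$. Hence, for every law $m$ on $A$,
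\[ \ip{D^2m}{\xi_i}=\varphi\big(\ip{m}{\xi_i},\ip{m}{\xi_{i-1}}\big)\qquad(i=j,j+1). \]
If $m$ has $B$-marginal $\beta$, then $\xi_{j-1}$ has mean $\frac13$ under all its iterates.

First choose $x,y\in A$ in one fibre with $\xi_j(x)=0$ and $\xi_j(y)=1$. Put $m=\nu+\varepsilon(e_y-e_x)$ for small $\varepsilon>0$. By \eqref{eq:phi}, $\ip{D^{2i}m}{\xi_j}$ stays in $[\frac13+\varepsilon,\frac56]$ for all $i$. If $-\xi_j$ were monotone on $A$, it would extend to a monotone function on $C$, and \eqref{eq:least} would give $\limsup_i\ip{D^{2i}m}{\xi_j}\leq\frac13$. So it is not monotone, and there are $x'<y'$ in $A$ with $\xi_j(x')=0$ and $\xi_j(y')=1$.

Now put $m'=\nu+\varepsilon(e_{x'}-e_{y'})$ for small $\varepsilon\leq\frac16$. Then $m_\bot\preceq m'\preceq\nu$, so $D^im'\to\nu$ by \eqref{eq:least}. Let
\[ \varepsilon_i=\tfrac13-\ip{D^{2i}m'}{\xi_j},\qquad z_i=\ip{D^{2i}m'}{\xi_{j+1}}. \]
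We have $\varepsilon_0=\varepsilon$, and \eqref{eq:phi} gives $\varepsilon_i(1-\varepsilon_i)\leq\varepsilon_{i+1}\leq\varepsilon_i$. It follows that $\sum_i\varepsilon_i=\infty$, since otherwise $\prod_i(1-\varepsilon_i)>0$ would bound the $\varepsilon_i$ away from $0$. On the other hand $z_i\to\frac13$, so \eqref{eq:phi} gives $z_{i+1}\geq z_i+\frac5{24}\varepsilon_i$ for all large $i$. This is a contradiction.
\end{proof}

\subsection{Which numbers are probabilities}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $|Q|=n$ and $r=2^n-1$, and give every state priority $1$. As letters take all monotone maps $\Pow(Q)^2\to\Pow(Q)$. Each of them is $\delta_a$ for suitable transitions. We shall choose a rational distribution $p$ on these letters, to be realized by repeating letters.

List the subsets of $Q$ as $S_0=\emptyset$, $S_1=\{q_0\}$, $S_2,\dots,S_r$. For a law $m$ on $\Pow(Q)$ put $y_i=m\{S:S\supseteq S_i\}$. Then $y_0=1$ and, by M\"obius inversion, $y_1,\dots,y_r$ are affine coordinates for $m$. Stationarity reads $y_i=P_i(y)$ for $1\leq i\leq r$. The tuple $(P_1,\dots,P_r)$ of polynomials of degree at most $2$ is the $p$-average of the tuples belonging to the single letters.

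The constant letter $\emptyset$ has the zero tuple. For $i\geq1$, consider the letter which maps $(S,S')$ to $S_i$ if $S\supseteq S_k$ and $S'\supseteq S_l$, and to $\emptyset$ otherwise. Its tuple has $y_ky_l$ in the positions $i'$ with $S_{i'}\subseteq S_i$, and $0$ elsewhere. By triangularity, these tuples span the space of all $r$-tuples of polynomials of degree at most $2$. So the convex hull of the tuples of all letters has nonempty interior. Each of its rational points comes from a rational $p$.

The rationals with odd denominator are dense in $\R$. We can therefore choose $p$ so that the stationarity equations become
\[ y_i^2-y_{i+1}=4R_i(y)\quad(1\leq i<r),\qquad y_r^2-2=4R_r(y), \]
where the $R_i$ have degree at most $2$ and rational coefficients with odd denominators. Let $y$ be the solution given by the set of states accepting a random tree. Its coordinates are algebraic by Theorem~\ref{thm:rigid} and Lemma~\ref{lem:count}, and $y_1$ is the probability of the language.

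Let $\mathrm{v}$ be an extension of the $2$-adic valuation to the algebraic numbers. If the least of the $\mathrm{v}(y_i)$ were negative, then in the corresponding equation $y_i^2$ would have smaller valuation than all other terms, which is impossible. So all $\mathrm{v}(y_i)\geq0$, and the right-hand sides have valuation at least $2$. Reading the equations from the last to the first gives
\[ \mathrm{v}(y_r)=\tfrac12,\quad \mathrm{v}(y_{r-1})=\tfrac14,\quad\dots,\quad \mathrm{v}(y_1)=2^{-r}. \]
Hence $y_1$ has degree at least $2^r$. By Theorem~\ref{thm:main}, its degree is exactly $2^r$.

For the second statement, let $\alpha\in(0,1)$ be algebraic, the cases $0$ and $1$ being trivial. Choose rationals $0\leq c<\alpha<c'\leq1$ such that $[c,c']$ contains no other root of the minimal polynomial of $\alpha$. After an affine substitution we get $P\in\mathbb Q[y]$, of degree $h\geq1$, with $P(0)>0>P(1)$, whose only root in $[0,1]$ is $y^*=(\alpha-c)/(c'-c)$. Write $P(y)=\sum_i\gamma_i\binom hi y^i(1-y)^{h-i}$. For small rational $\varepsilon>0$, the numbers $b_i=i/h+\varepsilon\gamma_i$ satisfy $0<b_0<\dots<b_h<1$.

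Let each letter carry a threshold in $\{0,\dots,h+1\}$, which is at most $i$ with probability $b_i$. Fix $h$ pairwise incomparable vertices other than the root. Let $K$ be the least set containing every tree for which the number of subtrees in $K$ at these vertices reaches the threshold at the root. Membership has a finite witness, so $K$ is weak. Its probability is the least solution in $[0,1]$ of
\[ y=\sum_i b_i\binom hi y^i(1-y)^{h-i}=y+\varepsilon P(y), \]
which is $y^*$. Finally, add to the letters an independent component with three values, of probabilities $c$, $c'-c$ and $1-c'$. According to this component at the root, accept the tree, test whether its left subtree is in $K$, or reject it. The resulting weak language has probability $c+(c'-c)y^*=\alpha$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Up to probability $0$, the regular languages of trees are exactly the weak ones, and the hierarchy of weak automata remains infinite. This carries out the programme proposed in \cite{MM}, with weak automata in place of game automata, and determines the largest algebraic degree of a probability for each number of states. We do not know the optimal size of the weak approximations. Our number of rounds is doubly exponential because it counts all rigid laws, while a call of Algorithm~1 visits only a monotone chain of them. It would be interesting to know whether singly exponentially many rounds always suffice.

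\end{document}
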